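\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\bx}{\bar{X}}
\newcommand{\by}{\bar{Y}}

\begin{document}

\title[Radially symmetric connections are parallel]{A short proof that radially symmetric connections over round spheres are parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tapp's theorem that a connection over a round sphere is parallel if it is radially symmetric along the geodesics issuing from one point.
\end{abstract}
\maketitle

\section{Introduction}
Let $\nabla$ be a connection in a vector bundle $E$ over a Riemannian manifold $B$. Its curvature $R^\nabla$ is a $2$-form with values in $\End(E)$, and $\nabla$ combines with the Levi-Civita connection to give a covariant derivative $D$ on such forms. One calls $\nabla$ \emph{parallel} when $DR^\nabla=0$, and \emph{radially symmetric} when $(D_XR^\nabla)(X,Y)=0$ for all tangent vectors $X,Y$ based at a common point.

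Interest in these conditions comes from the search for metrics of nonnegative curvature on vector bundles. Over a compact positively curved base, a radially symmetric metric connection produces such a metric on $E$, by work of Strake and Walschap~\cite{SW}. Parallel metric connections over simply connected irreducible symmetric spaces were determined by Guijarro, Sadun and Walschap~\cite{GSW}. Tapp~\cite{Tapp} then showed that over a round sphere, radial symmetry in a single direction at each point already forces a connection to be parallel. We will give a new proof of his theorem. He states it for connections compatible with a Euclidean structure, but we will not need one.

\begin{theorem}[Main Theorem]
Let $\nabla$ be a connection in a vector bundle $E$ over the round sphere $S^n$. Fix $p_0\in S^n$, and on $S^n-\{\pm p_0\}$ let $\ha$ be the gradient of the distance from $p_0$. If $(D_{\ha}R^\nabla)(\ha,X)=0$ for every vector $X$ tangent to $S^n-\{\pm p_0\}$, then $DR^\nabla=0$.
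\end{theorem}

The only earlier proof that we know is the one in~\cite{Tapp}. It expresses the connection through the clutching map and Killing fields, computes $DR^\nabla$ component by component, and finds the identities needed to keep those components bounded at the poles. We begin as it does, by trivializing the bundle along longitudes (the standard radial or exponential gauge; see~\cite{U}). The formulas of our Lemmas~\ref{L:linear} and~\ref{L:radial} also occur there in other notation~\cite[Lemma 5.1 and the proof of Proposition 5.3]{Tapp}, and we prove them from scratch.

Two changes remove the computations. First, we pull the bundle back to a closed cylinder, so that smoothness at $-p_0$ is used just by setting $r=\pi$ in an identity. Second, we view $R^\nabla$ as a section of a bundle that inherits the hypothesis of the theorem, so that no component of $DR^\nabla$ has to be worked out.

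Section 2 introduces the cylinder, Section 3 shows that the hypothesis is inherited, and Section 4 records the structure equation. The proof is completed in Section 5, in three steps. The connection form is linear in $1-\cos r$, where $r$ is the distance from $p_0$. It follows that $R^\nabla$ is parallel along longitudes. It also follows that any section parallel along longitudes is parallel, and we apply this to $R^\nabla$ itself.

\section{Set Up}
Rescaling the metric does not change $D$, and there are no nonzero $2$-forms when $n=1$. So we take $S^n$ to be the unit sphere of $\R^{n+1}$, with $n\geq 2$. Let $S^{n-1}$ be the unit sphere of $p_0^\perp=T_{p_0}S^n$, and define
$$\Phi:[0,\pi]\times S^{n-1}\ra S^n,\qquad \Phi(r,a)=(\cos r)p_0+(\sin r)a.$$
The geodesics $\gamma_a(r)=\Phi(r,a)$ are the \emph{longitudes}, and $\gamma_a'=\ha$ for $0<r<\pi$. A vector $X\in T_aS^{n-1}$ is orthogonal to $p_0$ and $a$, so the constant field with value $X$ is tangent to $S^n$ and parallel along $\gamma_a$. We call this field $\bx$. The fields $\bx$ and $\gamma_a'$ together span the tangent spaces of $S^n$ along $\gamma_a$, and
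\begin{equation}\label{E:push}
\Phi_*\partial_r=\gamma_a',\qquad \Phi_*X=(\sin r)\bx.
\end{equation}

Identify the fiber of $E$ at $\gamma_a(r)$ with $E_{p_0}$ by parallel transport along $\gamma_a$. This trivializes $\Phi^*E$ smoothly over the whole cylinder, \emph{including the end $r=\pi$}, because solutions of a linear ODE depend smoothly on parameters. A section of $E$ or $\End(E)$ along $\gamma_a$ is parallel exactly when it is constant in this trivialization.

Write the pulled-back connection as $d+\omega$. By construction $\omega(\partial_r)=0$, so $\omega$ is a family $\omega_r$ of $\End(E_{p_0})$-valued $1$-forms on $S^{n-1}$. At $r=0$ neither $\Phi$ nor the identification of fibers depends on $a$, so $\omega_0=0$. If $s$ is a smooth section of $E$ and $\tilde s:[0,\pi]\times S^{n-1}\ra E_{p_0}$ represents $s\circ\Phi$, then Equation~\ref{E:push} gives
\begin{equation}\label{E:section}
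(\sin r)\nabla_{\bx}s=X(\tilde s)+\omega_r(X)\tilde s\qquad\text{for }0\leq r\leq\pi.
\end{equation}

Finally, if $Z$ is a parallel vector field along a longitude $\gamma$, then the covariant derivative of $R^\nabla(\gamma',Z)$ along $\gamma$ is $(D_{\gamma'}R^\nabla)(\gamma',Z)$. The hypothesis of the Main Theorem is therefore equivalent to the following condition:
\begin{equation}\tag{L}
\text{along every longitude $\gamma$, if $Z$ is parallel then so is $R^\nabla(\gamma',Z)$.}
\end{equation}

\section{Examples}
The Levi-Civita connection of $S^n$ satisfies (L), since its curvature tensor $R^S$ is parallel. The example that we need is built from this one and $\nabla$.

\begin{lem}\label{L:inherit}
If $\nabla$ satisfies \textup{(L)}, then so does the connection $D$ in the bundle $\Lambda^2T^*S^n\otimes\End(E)$.
\end{lem}
\begin{proof}
Along a longitude $\gamma$, take parallel vector fields $Z,A,B$ and a parallel section $\tau$ of this bundle. The curvature of an induced connection acts as a derivation:
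\begin{align*}
\big(R^D(\gamma',Z)\tau\big)(A,B)
 &=[R^\nabla(\gamma',Z),\tau(A,B)]\\
 &\qquad-\tau(R^S(\gamma',Z)A,B)-\tau(A,R^S(\gamma',Z)B).
\end{align*}
Every term on the right is parallel along $\gamma$. Thus $R^D(\gamma',Z)$ sends parallel sections to parallel sections, which means that it is parallel.
\end{proof}

\section{Curvature formulas}
The next lemma holds for any connection, with both sides read in the trivialization of Section 2.

\begin{lem}
For $X,Y\in T_aS^{n-1}$ and $0\leq r\leq \pi$,
\begin{align}
(\sin r)\,R^\nabla(\gamma_a',\bx)&=\partial_r\omega_r(X),\label{E:mixed}\\
(\sin^2 r)\,R^\nabla(\bx,\by)&=d\omega_r(X,Y)+[\omega_r(X),\omega_r(Y)].\label{E:tangential}
\end{align}
\end{lem}
\begin{proof}
Curvature commutes with pull-back by any smooth map, so
$$R^\nabla(\Phi_*A,\Phi_*B)=d\omega(A,B)+[\omega(A),\omega(B)]$$
for all vectors $A,B$ at a point of the cylinder. Apply this to the pairs $(\partial_r,X)$ and $(X,Y)$, using Equation~\ref{E:push} and $\omega(\partial_r)=0$.
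\end{proof}

\section{Radially symmetric connections}
Let $Q$ be the $\End(E_{p_0})$-valued $1$-form on $S^{n-1}$ given by $Q(X)=R^\nabla_{p_0}(a,X)$ for $X\in T_aS^{n-1}$.

\begin{lem}\label{L:linear}
If $\nabla$ satisfies \textup{(L)}, then $\omega_r=(1-\cos r)Q$.
\end{lem}
\begin{proof}
By (L), $R^\nabla(\gamma_a',\bx)$ is constant in $r$, and its value at $r=0$ is $Q(X)$. Equation~\ref{E:mixed} becomes $\partial_r\omega_r=(\sin r)Q$. Integrate, starting from $\omega_0=0$.
\end{proof}

We now substitute this formula into Equations~\ref{E:tangential} and~\ref{E:section}. The left side of each vanishes at $r=\pi$.

\begin{lem}\label{L:radial}
If $\nabla$ satisfies \textup{(L)}, then $R^\nabla$ is parallel along every longitude.
\end{lem}
\begin{proof}
Put $t=1-\cos r$, so that $\sin^2r=t(2-t)$. Equation~\ref{E:tangential} reads
$$t(2-t)\,R^\nabla(\bx,\by)=t\,dQ(X,Y)+t^2[Q(X),Q(Y)].$$
At $t=2$ this says that $dQ(X,Y)=-2[Q(X),Q(Y)]$. The right side therefore equals $-t(2-t)[Q(X),Q(Y)]$, and hence
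$$R^\nabla(\bx,\by)=-[Q(X),Q(Y)],$$
first for $0<r<\pi$ and then at the ends by continuity. This is constant in $r$, and by (L) so is $R^\nabla(\gamma_a',\bx)$. Thus $R^\nabla$ has constant components in parallel frames along $\gamma_a$.
\end{proof}

\begin{lem}\label{L:section}
If $\nabla$ satisfies \textup{(L)}, then every smooth section $s$ of $E$ that is parallel along every longitude satisfies $\nabla s=0$.
\end{lem}
\begin{proof}
Here $\tilde s$ is the constant $s(p_0)$, so Equation~\ref{E:section} reads
$$(\sin r)\nabla_{\bx}s=(1-\cos r)\,Q(X)s(p_0).$$
At $r=\pi$ this says that $Q(X)s(p_0)=0$. Hence $\nabla_{\bx}s=0$ for $0<r<\pi$. Since also $\nabla_{\gamma_a'}s=0$, we have $\nabla s=0$ away from $\pm p_0$, and so everywhere by continuity.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The curvature $R^\nabla$ is a smooth section of $\Lambda^2T^*S^n\otimes\End(E)$, and it is parallel along every longitude by Lemma~\ref{L:radial}. The connection $D$ in this bundle satisfies (L) by Lemma~\ref{L:inherit}. Lemma~\ref{L:section}, applied to $D$ in place of $\nabla$, gives $DR^\nabla=0$.
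\end{proof}

We close with two remarks, neither of which is needed above. The first is that no local argument can prove the theorem. Let $n\geq3$, take coordinates $x_0,\dots,x_n$ in which $p_0=e_0$, and let $J$ be the rotation of $\R^2$ by a right angle. In the trivial plane bundle over $S^n-\{-p_0\}$, consider the connection form
$$\frac{x_1\,dx_2-x_2\,dx_1}{1+x_0}\,J.$$
Its pull-back by $\Phi$ is $(1-\cos r)(a_1\,da_2-a_2\,da_1)J$, so Equation~\ref{E:mixed} shows that (L) holds for $r<\pi$. But for $a=e_3$, $X=e_1$ and $Y=e_2$, Equation~\ref{E:tangential} gives $R^\nabla(\bx,\by)=2J/(1+\cos r)$, which is not constant. This connection is therefore not parallel.

The second remark is that radial symmetry in \emph{all} directions implies parallel over any base, by the familiar argument that a closed Killing form is parallel. Indeed, polarizing $(D_XR^\nabla)(X,Y)=0$ shows that $(D_ZR^\nabla)(X,Y)$ is alternating in $Z,X,Y$. The three terms of the second Bianchi identity are then equal, so each is zero. The real content of Tapp's theorem is thus that on the sphere one direction suffices.

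\end{document}
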